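# Exact current dips of a single atom vibration sensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shaken double well between two atomic reservoirs has been proposed as a vibration sensor, with an empirical rule that places its current minima at the zeros of a Bessel function. That rule is a high-frequency limit. We determine the position, depth and width of every dip at any ratio of shaking frequency to tunneling strength. The Bessel function is replaced by the regular solution of $u''+u'/x+\sinh u\cosh u=0$, a third Painlevé transcendent, whose zeros and slopes locate all the dips. For weak reservoir coupling, the residual current in a dip of any order is exactly $\tanh^2u(0)$ times the saturation current. An explicit error bound holds at every coupling. We also prove two-sided bounds on the depth in terms of the Landau–Zener probability. The dc current in one dip of known order then gives both the frequency and the amplitude of the vibration.

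---

Vibration sensors are needed in seismology, structural monitoring and precision measurement. Electrochemical, optical, piezoelectric and molecular transducers together cover frequencies from below 1 Hz to the THz range (see the references in [1]). Atomic transducers are more recent. An optical lattice clock has been proposed for the band from 0.5 Hz to 200 Hz [2], and a trapped ion has been used to detect mechanical vibrations [3]. Lai, Ma and Li [1] proposed to measure the atomic current through a shaken double well. Their central formula, obtained numerically, says that the current is blocked when the ratio $K/\Omega$ of shaking strength to frequency equals $2.405,\ 5.520,\ 8.654,\dots$ These are the zeros $j_n$ of the Bessel function $\mathcal J_0$.

The mechanism is coherent destruction of tunneling [4]. High-frequency transport theory reproduces the Bessel rule [5], while numerical studies find a nonzero current at the minima [6,7]. At lower frequency, Creffield [8] found numerically that the quasienergy crossings move along arcs, which he fitted by ellipses. Landau–Zener interferometry describes strong driving asymptotically [9]. Quasienergies can be written with Heun functions [10], which leaves an implicit equation for the crossings. Recent work treats the symmetry and topology of the crossings [11]. To our knowledge, no closed expression for the depth of the dips at general frequency has been given.

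In this paper, we obtain such an expression, together with exact positions and widths. We deform the shaking field in a way that preserves its quasienergies. The deformation is a real form of the known Lax pair of the third Painlevé equation [12,13]. The closest earlier use of this idea is by Bibilo and Glutsyuk, who followed points of trivial monodromy in the overdamped Josephson junction [14]. Isomonodromy has also been applied to the quantized Rabi model [15]. The new steps here are the description of all the dips by the regular solutions, and two averaging identities that give the current.

The sensor of [1], with equal site energies and $\hbar=1$, has the Hamiltonian

$$
H(t)=-J(a_1^\dagger a_2+a_2^\dagger a_1)+\frac K2\cos(\Omega t)\,(a_1^\dagger a_1-a_2^\dagger a_2).
\tag{1}
$$

For a wave at angle $\theta$ to the lattice, $K$ includes a factor $\cos\theta$. The source and drain have occupations $f_1>f_2$, and the master equation is

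$$
\partial_t\rho=-i[H,\rho]+\Gamma\sum_{l=1,2}\Big(f_l\,\mathcal D[a_l^\dagger]+(1-f_l)\,\mathcal D[a_l]\Big)\rho ,
\tag{2}
$$

where $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. A time-dependent phase change of $a_1,a_2$ turns this into the Peierls form used in [1], without changing the occupations. We use the variables

$$
\tau=\Omega t,\qquad \kappa=K/\Omega,\qquad \delta=2J/\Omega,\qquad \gamma=\Gamma/\Omega ,
$$

and take $\kappa,\delta,\gamma>0$. A dot means $\partial_\tau$, and $\langle\cdot\rangle$ is the average over one period.

Define $\mathbf s=(X,Y,Z)$ by

$$
X+iY=-\frac{2\,\mathrm{Tr}(\rho\,a_1^\dagger a_2)}{f_1-f_2},\qquad
Z=\frac{\mathrm{Tr}[\rho\,(a_1^\dagger a_1-a_2^\dagger a_2)]}{f_1-f_2}.
$$

Equation (2) closes on these quantities:

$$
\dot{\mathbf s}=\mathbf b\times\mathbf s-\gamma(\mathbf s-\mathbf e_z),\qquad \mathbf b=(\delta,\,0,\,\kappa\cos\tau).
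\tag{3}
$$

Every solution approaches a unique periodic one, and the total occupation approaches $f_1+f_2$. The drain current in this periodic state is

$$
I=\Gamma\big[\mathrm{Tr}(\rho\,a_2^\dagger a_2)-f_2\big]=I_0(1-Z),\qquad I_0=\tfrac12\Gamma(f_1-f_2).
\tag{4}
$$

We call $(\kappa,\delta)$ a *dip* if $\langle I\rangle/I_0$ does not tend to 1 as $\gamma\to0$.

The dips are described by one function. For $u_0>0$, let $u(x;u_0)$ solve

$$
u''+\frac{u'}{x}+\sinh u\cosh u=0,\qquad u(0)=u_0,\quad u'(0)=0 .
\tag{5}
$$

This solution exists for all $x>0$, because $u'^2+\sinh^2u$ does not increase, and it depends smoothly on $u_0$. Sturm comparison with $\mathcal J_0$ shows that it has infinitely many zeros $x_1<x_2<\dots$, all simple. Set

$$
\kappa_n(u_0)=x_n,\qquad \delta_n(u_0)=x_n\,|u'(x_n)| .
\tag{6}
$$

We will prove the following five statements.

**(A) Position.** The dips are exactly the points $(\kappa_n(u_0),\delta_n(u_0))$ with $n\ge1$ and $u_0>0$. Each dip determines $n$ and $u_0$ uniquely.

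**(B) Depth.** At such a point, for every $\gamma>0$,

$$
\boxed{\ \frac{\tanh^2u_0}{1+\gamma^2}\ \le\ \frac{\langle I\rangle}{I_0}\ \le\ \tanh^2u_0\ }
\tag{7}
$$

**(C) Width.** Let $\gamma\to0$ with $\Delta\kappa=\kappa-\kappa_n$ and $\Delta\delta=\delta-\delta_n$ of order $\gamma$. Then

$$
\frac{\langle I\rangle}{I_0}=1-\frac{\gamma^2\,\mathrm{sech}^2u_0}{\gamma^2+\nu_1^2}+O(\gamma),\qquad
\nu_1=\frac{\delta_n}{\kappa_n}\left(\frac{d\delta_n}{du_0}\Delta\kappa-\frac{d\kappa_n}{du_0}\Delta\delta\right).
\tag{8}
$$

**(D) Landau–Zener bounds.** Put $\Lambda=\pi\delta^2/2\kappa=2\pi J^2/K\Omega$. At every dip,

$$
\frac{e^{-1/(4\kappa^2)}}{1+\delta^2/(3\kappa^2)}\,\Lambda\ \le\ -\ln\mathrm{sech}^2u_0\ <\ \Lambda .
\tag{9}
$$

Both bounds become exact as $n\to\infty$ at fixed $u_0$.

**(E) Range.** One has $d\kappa_n/du_0<0<d\delta_n/du_0$. As $u_0$ runs from $0$ to $\infty$, the point $(\kappa_n,\delta_n)$ moves from $(j_n,0)$ to $(0,2n)$. These are the end points seen in [8].

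To prove these statements, we first write the current in spectral form. The operator $L=\partial_\tau-\mathbf b\times$ acts on $2\pi$-periodic vector functions with scalar product $\langle\mathbf f^*\!\cdot\mathbf g\rangle$. It is anti-self-adjoint with discrete eigenvalues $i\lambda$. The periodic solution of Eq. (3) is $\mathbf s=\gamma(\gamma+L)^{-1}\mathbf e_z$. If $w_\lambda$ is the squared norm of the projection of $\mathbf e_z$ on the eigenspace of $i\lambda$, then

$$
\frac{\langle I\rangle}{I_0}=\sum_\lambda w_\lambda\frac{\lambda^2}{\lambda^2+\gamma^2},\qquad \sum_\lambda w_\lambda=1 .
\tag{10}
$$

Let $P=\mathrm{diag}(1,-1,-1)$. Call $\mathbf f$ *admissible* if $P\mathbf f(\tau+\pi)=-\mathbf f(\tau)$. Its first component then has only odd harmonics, and the other two have only even harmonics. The map $\mathbf f\mapsto P\mathbf f(\cdot+\pi)$ is the usual generalized parity [4,5] and commutes with $L$. Since $\mathbf e_z$ is admissible, only admissible eigenfunctions enter Eq. (10).

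Next we deform the shaking field. Let $u$ be any real solution of the differential equation in (5), on an interval of $x>0$. Write $c=\cosh u$, $h=\sinh u$ and $\beta=xu'$, so that $\beta'=-xhc$. Define

$$
\mathbf B=(\beta,\ xh\sin\tau,\ xc\cos\tau),\qquad \mathbf C=(0,\ -h\cos\tau,\ c\sin\tau).
\tag{11}
$$

Direct calculation gives

$$
\partial_x\mathbf B-\partial_\tau\mathbf C=(\beta',\ \beta c\sin\tau,\ \beta h\cos\tau),\qquad
\mathbf B\times\mathbf C=(xhc,\ -\beta c\sin\tau,\ -\beta h\cos\tau).
$$

The two vectors add to zero. This is the compatibility condition of $\partial_\tau\mathbf s=\mathbf B\times\mathbf s$ and $\partial_x\mathbf s=\mathbf C\times\mathbf s$, which read

$$
\dot X=xh\sin\tau\,Z-xc\cos\tau\,Y,\qquad \dot Y=xc\cos\tau\,X-\beta Z,\qquad \dot Z=\beta Y-xh\sin\tau\,X,
\tag{12}
$$

$$
X'=-h\cos\tau\,Z-c\sin\tau\,Y,\qquad Y'=c\sin\tau\,X,\qquad Z'=h\cos\tau\,X .
\tag{13}
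$$

Given $(\kappa,\delta)$, choose the solution with $u(\kappa)=0$ and $\beta(\kappa)=\delta$. Then $\mathbf B(\kappa,\tau)=\mathbf b(\tau)$. We follow this solution toward $x=0$, using

$$
(\beta^2+x^2h^2)'=2xh^2 .
\tag{14}
$$

By Eq. (14), $\beta^2+x^2h^2\le\delta^2$ for $x\le\kappa$, so the solution exists on $(0,\kappa]$ and $\int_0^\kappa xh^2dx<\infty$. Since $|hc|\le h^2+\frac12$, the function $\beta'$ is integrable and $\beta$ has a limit $\beta_0$. Then $x^2h^2$ also has a limit, which must be zero because $xh^2$ is integrable. Thus $\mathbf B\to\beta_0\mathbf e_x$ uniformly in $\tau$.

The limit obeys $|\beta_0|<1$. Otherwise, after replacing $u$ by $-u$ if necessary, we have $\beta_0\le-1$. Then $u>0$ near the origin, so $\beta'<0$ and $\beta<-1$ there. It follows that $xe^u$ grows as $x$ decreases, which contradicts $xh\to0$.

If $\beta_0=0$, then $|\beta|\le\frac14$ near the origin and $e^{2|u|}=O(x^{-1/2})$. This gives $\beta'=O(x^{1/2})$ and $u'=O(x^{1/2})$. Hence $u$ is regular at the origin, and $u=\pm u(x;u_0)$ for a unique $u_0>0$. Conversely, every regular solution has $\beta_0=0$. Therefore $\beta_0=0$ holds exactly at the points (6), each with a unique pair $(n,u_0)$.

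The number $\beta_0$ fixes the spectrum of $L$. Let $G(x,\tau)\in SO(3)$ be a joint fundamental matrix of Eqs. (12) and (13). The shift $\tau\to\tau+\pi$ multiplies both $\mathbf B$ and $\mathbf C$ by $P$. Hence $PG(x,\tau+\pi)=G(x,\tau)N$ with a constant matrix $N$, and

$$
M(x)=P\,G(x,\pi)\,G(x,0)^{-1}
$$

is conjugate to $N$ for every $x$. As $x\to0$, it tends to the rotation by $\pi(1+\beta_0)$ about $\mathbf e_x$. Its eigenvalues are therefore $1$ and $-e^{\pm i\pi\beta_0}$.

An eigenfunction of $L$ has the form $e^{i\lambda\tau}G(\kappa,\tau)G(\kappa,0)^{-1}\mathbf e$. It is admissible exactly when $e^{i\pi\lambda}M(\kappa)\mathbf e=-\mathbf e$. So $\lambda$ is an odd integer or lies in $\pm\beta_0+2\mathbb Z$. The only such values with $|\lambda|<1$ are $\pm\nu$, where $\nu=|\beta_0|$. Let $W$ be their total weight. Equation (10) becomes

$$
\frac{\langle I\rangle}{I_0}=1-\frac{W\gamma^2}{\gamma^2+\nu^2}-r,\qquad 0\le r\le\frac{(1-W)\gamma^2}{1+\gamma^2}.
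\tag{15}
$$

This holds for all parameters. In particular, there is no dip unless $\nu=0$.

We now compute $W$ at $\nu=0$. Take $u=(-1)^nu(x;u_0)$, so that $\beta(x_n)=\delta_n$. Define $R(x,\tau)\in SO(3)$ by solving Eq. (13) with $R(0,\tau)=1$. This matrix is periodic in $\tau$, and uniqueness gives $PR(x,\tau+\pi)=R(x,\tau)P$. By compatibility, $\partial_\tau R-\mathbf B\times R$ also solves Eq. (13). It vanishes at $x=0$, where $\mathbf B=0$, and so it vanishes everywhere.

Thus $\mathbf s=R\mathbf e$ is a periodic solution of both systems for every constant vector $\mathbf e$. At $x=x_n$ these solutions form the kernel of $L$, and its admissible part is spanned by $R\mathbf e_y$ and $R\mathbf e_z$.

Averaging the second equation of (12) gives $xc\langle X\cos\tau\rangle=\beta\langle Z\rangle$. The third equation of (13) then gives

$$
\langle Z\rangle'=h\langle X\cos\tau\rangle=u'\tanh u\,\langle Z\rangle ,
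$$

and integration from $x=0$ yields

$$
\langle Z\rangle=\frac{\cosh u(x)}{\cosh u_0}\;\mathbf e\cdot\mathbf e_z .
\tag{16}
$$

At a zero of $u$, the projection of $\mathbf e_z$ on the kernel is therefore $\mathrm{sech}\,u_0\,R\mathbf e_z$. Hence $W=\mathrm{sech}^2u_0>0$. Inserting this in Eq. (15) proves (A) and (B).

The width follows from a second average. Under a change $\Delta\mathbf b$ of the field, the admissible kernel splits according to the matrix element

$$
\langle R\mathbf e_z\cdot(\Delta\mathbf b\times R\mathbf e_y)\rangle=\langle\Delta\mathbf b\cdot R\mathbf e_x\rangle .
$$

The diagonal elements vanish. Since this pair of eigenvalues is isolated, analytic perturbation theory [16] shows that $W$ is smooth and that $\nu=|\langle\Delta\mathbf b\cdot R\mathbf e_x\rangle|$ up to second-order terms.

For the solution $\mathbf s=R\mathbf e_x$, put $m=\langle X\rangle$, $p=\langle Y\sin\tau\rangle$ and $q=\langle Z\cos\tau\rangle$. Equation (13) gives

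$$
m'=-cp-hq,\qquad p'=c\langle X\sin^2\tau\rangle,\qquad q'=h\langle X\cos^2\tau\rangle .
$$

Multiply the second and third equations of (12) by $\cos\tau$ and $\sin\tau$, respectively, and average. This gives

$$
p+\beta q=xc\langle X\cos^2\tau\rangle,\qquad q+\beta p=xh\langle X\sin^2\tau\rangle .
$$

Combining these five relations, we find

$$
(xm')'=-c(p+\beta q)-h(q+\beta p)-xcp'-xhq'=-x\cosh(2u)\,m .
$$

This is the linearization of Eq. (5). Since $m$ is regular with $m(0)=1$, it equals $v=\partial u(x;u_0)/\partial u_0$. At $x_n$ we have $h=0$ and $c=1$, so $p=-v'$ and $q=\delta_nv'$. Therefore

$$
\langle\Delta\mathbf b\cdot R\mathbf e_x\rangle=v(x_n)\,\Delta\delta+\delta_nv'(x_n)\,\Delta\kappa .
\tag{17}
$$

Differentiating Eq. (6), and using $\beta'(x_n)=0$, gives

$$
\frac{d\kappa_n}{du_0}=-(-1)^n\frac{\kappa_n}{\delta_n}\,v(x_n),\qquad
\frac{d\delta_n}{du_0}=(-1)^n\kappa_n\,v'(x_n).
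\tag{18}
$$

The right side of Eq. (17) is thus $(-1)^n\nu_1$, and Eq. (15) proves (C).

To compare the depth with the Landau–Zener probability, consider

$$
F=x(u'^2+h^2)+uu'+\frac{u^2}{2x}=xh^2+x\Big(u'+\frac u{2x}\Big)^2+\frac{u^2}{4x}.
$$

It satisfies $F(x_n)=\delta_n^2/\kappa_n$ and

$$
F'=-h(uc-h)-\frac{u^2}{2x^2}.
\tag{19}
$$

So $F$ decreases strictly to a limit $g^2\ge0$. The value of this limit is a known connection formula for Eq. (5) [13]. It also follows quickly from Eq. (16), as we now show.

At $\tau=\pi/2$ the vector $\mathbf C$ is parallel to $\mathbf e_z$, so the solution $\mathbf s=R\mathbf e_z$ equals $\mathbf e_z$ there. At $x=x_n$ it obeys

$$
\dot X=-\kappa\cos\tau\,Y,\qquad \dot Y=\kappa\cos\tau\,X-\delta Z,\qquad \dot Z=\delta Y .
\tag{20}
$$

Put $\tau=\pi/2\pm\sigma/\sqrt\kappa$ and let $n\to\infty$ at fixed $u_0$. Then $\kappa\to\infty$ and $\delta^2/\kappa\to g^2$. On any interval $0\le\sigma\le\ell$, Eq. (20) converges to the Landau–Zener problem with gap $g$ and unit sweep rate, started at the level crossing. In that problem $Z$ tends to $e^{-\pi g^2/4}$ as $\sigma\to\infty$ [17].

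From $\sigma=\ell$ up to $\tau=0$ or $\pi$, use $\dot Z=-\delta\dot X/(\kappa\cos\tau)$. Since $|X|\le1$, the second mean value theorem bounds the change of $Z$ by $2\delta/[\kappa\sin(\ell/\sqrt\kappa)]$, which tends to $2g/\ell$. The function $Z$ has period $\pi$. Taking $n\to\infty$ and then $\ell\to\infty$ therefore gives $\langle Z\rangle\to e^{-\pi g^2/4}$. But $\langle Z\rangle=\mathrm{sech}\,u_0$ for every $n$, so

$$
-\ln\mathrm{sech}^2u_0=\frac{\pi g^2}{2}.
\tag{21}
$$

The inequality $g^2<F(x_n)$ is the upper bound in Eq. (9). For the lower bound, use $h(uc-h)\le h^4/3$ and $u^2\le h^2\le F/x$. Equation (19) gives $-F'\le F^2/(3x^2)+F/(2x^3)$, and hence

$$
\left(\frac{e^{1/(4x^2)}}{F}\right)'\le\frac{e^{1/(4\kappa^2)}}{3x^2}\qquad(x\ge\kappa).
$$

Integrating from $\kappa$ to infinity gives $g^{-2}\le e^{1/(4\kappa^2)}\,[\kappa/\delta^2+1/(3\kappa)]$, which is the lower bound. Both bounds tend to $\pi g^2/2$ as $n\to\infty$. This proves (D).

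For the signs in (E), expand the same admissible solution of Eq. (20) as $\mathbf s=\sum_k\mathbf s_ke^{ik\tau}$. The last equation gives $Y_0=0$. Comparing harmonics then shows that

$$
\mathbf s^+=\sum_{k>0}\mathbf s_ke^{ik\tau}+\frac{\kappa X_1}{2\delta}\,\mathbf e_z
$$

is also an admissible solution. It is a complex combination of $R\mathbf e_y$ and $R\mathbf e_z$, so $\mathrm{Im}(\mathbf s^{+*}\times\mathbf s^+)=\alpha R\mathbf e_x$ for a real constant $\alpha$. Average the first component, and the third component multiplied by $\cos\tau$. With $Y=\dot Z/\delta$ and $Y\cos\tau=-\dot X/\kappa$, this gives

$$
\alpha\,v(x_n)=-\frac2\delta\sum_{k>0}k|Z_k|^2,\qquad
\alpha\,\delta\,v'(x_n)=-\frac2\kappa\sum_{k>0}k|X_k|^2 .
$$

If either sum vanished, Eq. (20) and admissibility would force $\mathbf s=0$. Thus $v(x_n)v'(x_n)>0$, and the two derivatives in Eq. (18) are nonzero with opposite signs. As $u_0\to0$, we have $u(x;u_0)/u_0\to\mathcal J_0(x)$ and $v\to\mathcal J_0$, together with their derivatives. This fixes $d\delta_n/du_0>0$ and gives the end point $(j_n,0)$.

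For the other end point, note that

$$
[(\beta+1)^2+x^2h^2]'=-x(1-e^{-2u}).
$$

Integrate this from $x_{n-1}$ to $x_n$, choosing the sign of $u$ to be positive there and setting $x_0=\delta_0=0$. The result is

$$
0<(\delta_{n-1}+1)^2-(\delta_n-1)^2<\kappa_n^2/2 .
$$

The left inequality gives $\delta_n<2n$. Equation (9) then forces $\kappa_n\to0$ as $u_0\to\infty$. The positive limits $d_n$ of $\delta_n$ therefore satisfy $(d_n-1)^2=(d_{n-1}+1)^2$ with $d_0=0$. Hence $d_n=2n$, which completes (E).

The empirical rule of [1] is the limit $u_0\to0$. There $\kappa_n\to j_n$, and the residual current at weak coupling is

$$
\frac{\langle I\rangle}{I_0}\simeq\left(\frac{2J}{\Omega\,j_n\,\mathcal J_1(j_n)}\right)^2 .
$$

At finite frequency every dip lies strictly below its Bessel zero, and the dip of order $n$ exists only if $\Omega>J/n$. In [1] the Bessel zeros appear at all frequencies because the evolution is written as an exponential of the integrated generator, without time ordering. Over whole periods, that expression replaces $J$ by $J\mathcal J_0(\kappa)$.

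The difference can be large. The moments of the weights in Eq. (10) are $\|L\mathbf e_z\|^2=\delta^2$ and $\|L^2\mathbf e_z\|^2=\delta^2(\delta^2+\kappa^2/2)$. The Cauchy–Schwarz inequality therefore gives, at every frequency,

$$
\frac{\langle I\rangle}{I_0}\ge\frac{4J^2}{4J^2+\Gamma^2+K^2/2}.
\tag{22}
$$

Reference [1] reports current destruction at $J/2\pi=200$ Hz, $\Gamma=0.1J$, $\Omega/2\pi=50$ Hz and $K/2\pi=433$ Hz. Equation (22) shows that the mean current there exceeds $0.62I_0$. Admissibility also implies that the steady current contains only even harmonics of $\Omega$, so its Fourier lines lie at multiples of $2\Omega$.

The exact dips allow a readout from the dc current alone. Suppose $J$ and $I_0$ are calibrated, and the effective amplitude is tuned to a dip of known order $n$. The measured ratio $\varrho=\langle I\rangle/I_0$ satisfies $\varrho\le\tanh^2u_0\le(1+\gamma^2)\varrho$. It therefore determines $u_0$ for weak coupling, and then

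$$
\Omega=\frac{2J}{\delta_n(u_0)},\qquad K=\frac{2J\,\kappa_n(u_0)}{\delta_n(u_0)} .
\tag{23}
$$

The Bessel rule fixes only the ratio of these two quantities. By (A) and (E), the dips met on raising $K$ from zero have orders $\lfloor J/\Omega\rfloor+1,\ \lfloor J/\Omega\rfloor+2,\dots$ For $\Omega>J$, the order is found simply by counting. The half width of a dip in $K$ is $\Gamma\kappa_n/(\delta_n\,d\delta_n/du_0)$. If $K$ is tuned by rotating the sensor, the dips come in pairs at $\pm\theta$, which locates the direction of the wave as in [1].

In experiments one observes the minimum at finite $\gamma$, and it lies very close to the point (6). Minimize the current over a small neighborhood of $\kappa_n$ at fixed $\delta=\delta_n$. The minimum is at most $I_0\tanh^2u_0$, so Eq. (15) gives

$$
(\mathrm{sech}^2u_0-\gamma^2)\,\nu^2\le\gamma^2\big[O(|\Delta\kappa|)+\gamma^2\big].
$$

By (E), $\nu$ is bounded below there by a positive multiple of $|\Delta\kappa|$. The minimum is therefore displaced by only $O(\gamma^2)$, and its value is $I_0[\tanh^2u_0+O(\gamma^2)]$. Equations (7) and (9) show that a deep dip requires small $J^2/K\Omega$ when $K\gg J,\Omega$. All of these results concern the mean current of Eq. (2), which assumes equal reservoir couplings, equal site energies and constant reservoir occupations. Detection noise is not treated.

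In conclusion, the empirical blocking rule of the single atom vibration sensor has been replaced by an exact law, valid at any ratio $\Omega/J$. The zeros of one family of Painlevé functions give all the dips. The value at the origin gives the residual current, and the derivative with respect to that value gives the width. The depth of a dip at weak coupling always exceeds the Landau–Zener probability $e^{-2\pi J^2/K\Omega}$ and approaches it at high order. The residual current thus provides the second measured quantity needed to separate amplitude from frequency.

**AUTHOR DECLARATIONS**

**Data Availability Statement:** All results are analytic. No simulations or experimental data were produced.

**References**

[1] W. Lai, Y.-Q. Ma and Q. Li, arXiv:2405.10483.

[2] M. Yin, R. Wang, R. Zhou, X. Qiao and S. Zhang, arXiv:2601.14995.

[3] M. Y. Kim *et al.*, arXiv:2611.20610.

[4] F. Grossmann, T. Dittrich, P. Jung and P. Hänggi, Phys. Rev. Lett. **67**, 516 (1991); F. Grossmann and P. Hänggi, Europhys. Lett. **18**, 571 (1992).

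[5] S. Kohler, J. Lehmann and P. Hänggi, Phys. Rep. **406**, 379 (2005).

[6] M. Rey, M. Strass, S. Kohler, F. Sols and P. Hänggi, arXiv:cond-mat/0412221.

[7] T. Brandes, R. Aguado and G. Platero, arXiv:cond-mat/0404013.

[8] C. E. Creffield, Phys. Rev. B **67**, 165301 (2003).

[9] O. V. Ivakhnenko, S. N. Shevchenko and F. Nori, arXiv:2203.16348.

[10] H.-J. Schmidt, J. Schnack and M. Holthaus, arXiv:1809.00558; P. Follia and B. Vacchini, arXiv:2607.01030.

[11] S. Kohler and J. Casado-Pascual, arXiv:2601.05783; S. Kohler and D. Guéry-Odelin, arXiv:2609.00975.

[12] H. Flaschka and A. C. Newell, Commun. Math. Phys. **76**, 65 (1980).

[13] A. R. Its and V. Yu. Novokshenov, *The Isomonodromic Deformation Method in the Theory of Painlevé Equations* (Springer, 1986); A. Bobenko and A. Its, Manuscripta Math. **87**, 369 (1995).

[14] Y. Bibilo and A. Glutsyuk, arXiv:2011.07839; see also S. I. Tertychniy, arXiv:2611.09931.

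[15] B. Carneiro da Cunha, M. Carvalho de Almeida and A. Rabelo de Queiroz, arXiv:1508.01342.

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.

[17] N. V. Vitanov and B. M. Garraway, Phys. Rev. A **53**, 4288 (1996).
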